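\documentclass[11pt,oneside]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\sR{\mathsf{R}}
\def\HS{\mathrm{HS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Minimax goodness-of-fit testing for stochastic PDEs\\ from finitely many Fourier modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider goodness-of-fit testing for the diffusivity of a stochastic heat equation with additive space-time white noise, when the first $N$ Fourier modes of one path are observed on $[0,T]$. The null hypothesis fixes the diffusivity up to an unknown factor, and the alternatives are interior perturbations of Sobolev smoothness $s$. We find the minimax separation rate jointly in $N$ and $T$, for every dimension and every $s>0$. It has three regimes: a classical one, a plateau, and a regime in which the optimal test detects structure finer than any observed mode. With $N$ fixed, the rate is $T^{-s/(4s+2)}$ in every dimension, whereas no estimator converges faster than a power of $\log T$. We also show that the first mode alone gives a test that is consistent against every measurable diffusivity outside the null.
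\end{abstract}

\tableofcontents

\section{Introduction}
This paper is concerned with testing whether the diffusivity of a parabolic stochastic PDE has the spatial profile prescribed by a model, for instance whether it is constant. The data are the first $N$ Fourier modes of one path on a time interval $[0,T]$. This spectral approach goes back to Huebner, Khasminskii and Rozovskii \cite{HKR,HR}; see \cite{C18} for a survey. Within it, Cialenco and Xu \cite{CX} began the study of hypothesis testing. They constructed asymptotically most powerful tests between two values of a constant diffusivity, as either $T$ or $N$ grows, and they gave error bounds for finite samples in \cite{CX2}. They named goodness-of-fit testing for SPDEs as an open field, and left open composite hypotheses and the joint growth of $N$ and $T$.

The obstacle to a goodness-of-fit theory is that a varying diffusivity changes the eigenfunctions of the leading operator. The observed modes then interact with infinitely many hidden ones, they are no longer Markov, and their likelihood is not explicit. The spectral theory of non-commuting operators in \cite{LR} concerns a scalar parameter and does not cover this situation. Varying diffusivities have been studied under other observation schemes, with estimation as the goal. Altmeyer and Rei\ss\ \cite{AR} use local measurements, and change points and interfaces are estimated in \cite{RST,TT}. Pasemann and Rei\ss\ \cite{PR1,PR2} treat noisy observations and find an elbow in their nonparametric lower bounds. We are not aware of an earlier determination of minimax separation rates for the diffusivity of an SPDE.

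Our main result gives these rates in the spectral approach. We allow a smooth domain in $\bR^d$, any smooth null profile with an unknown scale, and any smoothness $s>0$. Let $K=N^{1/d}$, which is the order of the highest observed spatial frequency. The smallest $L^2$ distance from the null that can be detected uniformly is of order
\[
\begin{array}{lll}
\text{(I)} & (TK^{d+2})^{-2s/(4s+d)}, & \text{if } T<K^{2s-2-d/2},\\[2pt]
\text{(II)} & K^{-s}, & \text{if } K^{2s-2-d/2}\le T<K^{4s-2-d},\\[2pt]
\text{(III)} & (TK^{d+4})^{-s/(4s+2)}, & \text{if } T\ge K^{4s-2-d}.
\end{array}
\]
Regime (I) is Ingster's rate \cite{IS} with sample size $TK^{d+2}$. In regime (II) the rate equals the resolution limit of the observed modes, and a longer observation does not improve it. One might expect this limit to be final. Regime (III) shows that it is not: oscillations on arbitrarily small spatial scales can be detected, because they make the observed modes non-Markov on short time scales. They cannot be reconstructed at a comparable rate. For fixed $N$ we prove that estimation is at best logarithmic in $T$, while testing is polynomial.

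The upper bound in regime (III) uses a statistic that correlates forward and backward prediction errors. Its mean is a sum of squares, so different parts of a perturbation cannot cancel, and the perturbation need not be small or Lipschitz. The lower bound in regimes (II) and (III) uses an oscillating diffusivity whose homogenized operator is exactly the null operator. Several ingredients are classical. That projecting a linear system creates memory is the Mori--Zwanzig principle \cite{Z}, and the sign of our statistic is an instance of reflection positivity of reversible processes. Tests of the Markov property for scalar processes appear in \cite{AFJ}, and the effect of fine time sampling on inference for homogenized diffusions in \cite{PS}. We use correctors as in \cite{BLP}, and we compare Gaussian laws through Volterra operators as in \cite{PR2}.

The lower bounds hold for continuous observation in time. The optimal tests use the modes only on a time grid, so sampling on that grid loses nothing in rate.

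Section~\ref{sec:setting} introduces the equation and two estimates on eigenfunctions. In Section~\ref{sec:testing} we formulate the problem, define the tests and state the results. The proofs are in Section~\ref{sec:proofs}, and the Appendix contains two known facts on Gaussian measures and the proofs of two technical lemmas.

Some questions remain. We determine the rates up to constants, and our test depends on $s$, so sharp constants and adaptation are not addressed. The rates are proved for perturbations supported away from the boundary. We do not treat the fractional operators and spatially colored noise that are allowed in \cite{CX}.

\section{Mathematical Setting}\label{sec:setting}
Let $G\subset\bR^d$ be a bounded connected domain with smooth boundary. We write $(\cdot,\cdot)$ for the inner product of $L^2(G)$, $\|\cdot\|$ for its norm and for operator norms, and $\|\cdot\|_\HS$ for Hilbert--Schmidt norms. For a function $f$ on $G$, put $A_f=-\nabla\cdot(f\nabla\,\cdot\,)$.

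Fix a positive function $\theta_0\in C^\infty(\bar G)$ and a number $\kappa>1$. Let $\Theta$ be the set of measurable functions $\theta$ with $\kappa^{-1}\theta_0\le\theta\le\kappa\theta_0$. For $\theta\in\Theta$, the operator $A_\theta$ is self-adjoint with form domain $H^1_0(G)$. We consider the equation
\begin{equation}\label{eq:spde}
dU(t)+A_\theta U(t)\,dt=dW(t),\qquad U(0)=0,\quad t\in[0,T],
\end{equation}
where $W$ is a cylindrical Brownian motion on $L^2(G)$ and $T\ge1$. A constant noise intensity can be read off the quadratic variation, so we have set it equal to one.

Let $\Lambda=A_{\theta_0}^{1/2}$, with orthonormal eigenfunctions $h_k$ and eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. By Weyl's law, $\lambda_k\asymp k^{1/d}$. The Fourier modes
\[
u_k(t)=\int_0^t\big(e^{-(t-r)A_\theta}h_k,dW(r)\big)
\]
are well defined in every dimension. Let $H_N$ be the span of $h_1,\dots,h_N$ and $P$ the orthogonal projection onto it. We observe $U^N=\sum_{k\le N}u_kh_k$ on $[0,T]$, and denote its law by $\bP_\theta$. For $\theta_0\equiv1$ and constant $\theta$, this is the experiment of \cite{CX} for the Laplacian with white noise. Put
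\[
K=N^{1/d},\qquad M=\sum_{k\le N}\lambda_k^2\asymp K^{d+2},\qquad n=TK^{d+2}.
\]

We write $\|u\|_r=\|\Lambda^ru\|$. For $r=-1,1,2$ this is equivalent to the norm of $H^{-1}$, $H^1_0$ and $H^2\cap H^1_0$, respectively. Functions of $A_\theta$ extend to $H^{-1}$, and as quadratic forms on that space
\begin{equation}\label{eq:forms}
\kappa^{-1}(z+\Lambda^2)^{-1}\le(z+A_\theta)^{-1}\le\kappa(z+\Lambda^2)^{-1},\qquad z\ge0.
\end{equation}
Unless stated otherwise, $c$ and $C$ denote positive constants that do not depend on $N$, $T$ or $\theta$.

\subsection{Estimates on the eigenfunctions}
\begin{lemma}\label{lem:bern}
For $x\in G$ and $|\gamma|\le2$, we have $\sum_{k\le N}|\partial^\gamma h_k(x)|^2\le CK^{d+2|\gamma|}$. For $f\in C^1(\bar G)$ and $j\in\{0,1\}$,
\begin{equation}\label{eq:Afh}
\sum_{k\le N}\lambda_k^{-2j}\|A_fh_k\|^2\le CK^{d+2-2j}\big(\|\nabla f\|^2+K^2\|f\|^2\big).
\end{equation}
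\end{lemma}
\begin{proof}
For $e\in H_N$ and even $r$, elliptic regularity gives $\|e\|_{H^r}\le C_rK^r\|e\|$. The Gagliardo--Nirenberg inequality then gives $\|\partial^\gamma e\|_\infty\le CK^{|\gamma|+d/2}\|e\|$. The first sum is the supremum of $|\partial^\gamma e(x)|^2$ over unit vectors $e\in H_N$, which proves the first claim. Summing over dyadic ranges of $k$, we also get $\sum_{k\le N}\lambda_k^{-2}|\partial^\gamma h_k(x)|^2\le CK^{d+2|\gamma|-2}$ for $|\gamma|=1,2$. Now use $A_fh_k=-\nabla f\cdot\nabla h_k-f\Delta h_k$.
\end{proof}

The next lemma says that, inside $G$, the function $h_k$ lives on frequencies of order $\lambda_k$. We write $\widehat u(\xi)=\int ue^{-i\xi\cdot x}dx$.

\begin{lemma}\label{lem:loc}
There is $L_0$ such that, if $|\xi|\ge L_0\lambda_k$ or $\lambda_k\ge L_0|\xi|$, then
\[
|\widehat{\psi h_k}(\xi)|\le C_j\|\psi\|_{C^{2j}}(|\xi|+\lambda_k)^{-j},\qquad\psi\in C_c^\infty(G),\quad j\ge1.
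\]
\end{lemma}
\begin{proof}
Take $L_0^2=2\max(\sup\theta_0,\sup1/\theta_0)$, and put $\nu=|\xi|+\lambda_k$ and $p=\theta_0|\xi|^2-\lambda_k^2$. Then $|p|\ge c\nu^2$, and hence $\|1/p\|_{C^r}\le C_r\nu^{-2}$. With $\phi=\psi/p$,
\[
(\Lambda^2-\lambda_k^2)(\phi e^{-i\xi\cdot x})=(\psi+\psi_1)e^{-i\xi\cdot x},\qquad
\psi_1=\Lambda^2\phi+i\xi\cdot(2\theta_0\nabla\phi+\phi\nabla\theta_0).
\]
Integrating against $h_k$ gives $\widehat{\psi h_k}(\xi)=-\widehat{\psi_1h_k}(\xi)$. Since $\|\psi_1\|_{C^r}\le C_r\nu^{-1}\|\psi\|_{C^{r+2}}$, the claim follows after $j$ iterations.
\end{proof}

\section{Hypothesis Testing}\label{sec:testing}
\subsection{Formulation of the problem}
Fix $s>0$, $r_0>0$, and a nonempty open set $G_0$ with $\bar G_0\subset G$. Define
\begin{align*}
\Theta_0&=\{a\theta_0:\ \kappa^{-1}\le a\le\kappa\},\\
\Theta_s(\rho)&=\{a\theta_0+g\in\Theta:\ a\in\bR,\ \supp g\subset\bar G_0,\ \|g\|_{H^s(\bR^d)}\le r_0,\ \|g\|\ge\rho\}.
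\end{align*}
We test
\[
\mathcal H_0:\ \theta\in\Theta_0\qquad\text{against}\qquad\mathcal H_1:\ \theta\in\Theta_s(\rho).
\]
Since $g$ vanishes outside $\bar G_0$, we have
\begin{equation}\label{eq:equiv}
\|g+b\theta_0\|\asymp\|g\|+|b|,\qquad b\in\bR.
\end{equation}
Thus $\|g\|$ is comparable to the distance from $\theta$ to $\Theta_0$. A test is given by a rejection region $\sR$, a Borel subset of $C([0,T];H_N)$. We look for the smallest order of $\rho$ at which the errors of both types can be made uniformly small. The answer is
\begin{equation}\label{eq:rate}
\rho_*=m_*^{-s},\qquad
m_*=\begin{cases}
n^{2/(4s+d)},& n<K^{2s+d/2}\quad\text{(regime I)},\\
K,& K^{2s+d/2}\le n<K^{4s}\quad\text{(regime II)},\\
(nK^2)^{1/(4s+2)},& n\ge K^{4s}\quad\text{(regime III)}.
\end{cases}
\end{equation}
Because $n\ge K^{d+2}$, regime I can occur only if $s>1+d/4$, and the three cases are disjoint. We have $1\le m_*\le K$ in regimes I and II, and $m_*\ge K$ in regime III.

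We now define the statistics. Choose a time step $\tau$ with
\begin{equation}\label{eq:tau}
\tau\le1/24,\qquad\tau\kappa\lambda_N^2\le1,
\end{equation}
and put $\ell=\lfloor T/(6\tau)\rfloor$, so that $\ell\tau\ge T/8$. We use three separated blocks of data,
\[
X^{(j)}_i=U^N\big(((2j-1)\ell+i)\tau\big),\qquad0\le i\le\ell,\quad j=1,2,3.
\]
The first block estimates the scale. Let $1/\hat a$ be the point of $[\kappa^{-1},\kappa]$ closest to
\[
Y=\frac2{\ell M}\sum_{i=1}^\ell\|\Lambda^2X_i^{(1)}\|^2.
\]

The first statistic is built from realized covariations. Put $\varphi(x)=(1-e^{-x})/x$ and
\[
V^{(j)}=\frac2\tau\Big(\varphi(\tau\hat a\Lambda^2)P-\frac1{\ell\tau}\sum_{i=1}^\ell(X^{(j)}_i-X^{(j)}_{i-1})^{\otimes2}\Big),\qquad j=2,3.
\]
Fix an open cube containing $\bar G$. For $\mu\ge1$, let $\mathcal S_\mu$ be the span of $\theta_0$ and the trigonometric polynomials of degree at most $\mu$ on this cube. Let $\Pi$ be the Hilbert--Schmidt orthogonal projection onto the space of matrices $\{PA_fP:f\in\mathcal S_{m_*}\}$. The \emph{covariation statistic} is
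\[
Z_{\rm cov}=K^{-d-4}\big(\Pi V^{(2)},\Pi V^{(3)}\big)_\HS.
\]
The \emph{memory statistic} correlates the forward and backward prediction errors of the fitted null model:
\[
Z_{\rm mem}=\frac{2K^{-d-2}}{(\ell-1)\tau^2}\sum_{i=1}^{\ell-1}\Big(X^{(2)}_{i+1}-e^{-\tau\hat a\Lambda^2}X^{(2)}_i,\ X^{(2)}_{i-1}-e^{-\tau\hat a\Lambda^2}X^{(2)}_i\Big).
\]

\subsection{Statement of main results}
\subsubsection{The minimax separation rate}
Take $\tau=\delta\max(K,m_*)^{-2}$, where $\delta$ is a small constant chosen in the proof. Let $Z=Z_{\rm cov}$ in regimes I and II, and $Z=Z_{\rm mem}$ in regime III.

\begin{theorem}\label{th:main}
Let $d\ge1$ and $s>0$. There are $N_0$ and $\delta$, and for each $\alpha\in(0,1)$ there are positive constants $c_\alpha,\overline c,\underline c$, such that the following holds for all $T\ge1$.
\begin{enumerate}[(i)]
\item If $N\ge N_0$, the rejection region $\sR^*=\{|Z|>c_\alpha\rho_*^2\}$ satisfies
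\[
\sup_{\theta\in\Theta_0}\bP_\theta(\sR^*)\le\alpha,\qquad\inf_{\theta\in\Theta_s(\overline c\rho_*)}\bP_\theta(\sR^*)\ge1-\alpha.
\]
\item If $N\ge1$, every rejection region $\sR$ satisfies
\[
\bP_{\theta_0}(\sR)+\sup_{\theta\in\Theta_s(\underline c\rho_*)}\big(1-\bP_\theta(\sR)\big)\ge1-\alpha.
\]
\end{enumerate}
The constants depend only on $G,G_0,\theta_0,\kappa,s,r_0$ and $\alpha$.
\end{theorem}

Part (ii) concerns a simple null, so not knowing the scale costs nothing in rate. All three regimes already occur when $T$ is fixed and $N\to\infty$. In that case
\[
\rho_*\asymp\begin{cases}
K^{-2s(d+2)/(4s+d)},& s>1+d/4,\\
K^{-s},& 1/2+d/4<s\le1+d/4,\\
K^{-s(d+4)/(4s+2)},& s\le1/2+d/4.
\end{cases}
\]

\subsubsection{Large times with a fixed number of modes}
For fixed $N\ge N_0$ and $T\to\infty$, Theorem~\ref{th:main} gives the rate $T^{-s/(4s+2)}$, which does not depend on $d$. For consistency alone, one mode suffices, and no condition on smoothness or support is needed.

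\begin{theorem}\label{th:one}
Let $N=1$, fix $\tau$ satisfying \eqref{eq:tau}, and put $\sR_T=\{|Z_{\rm mem}|>T^{-1/4}\}$. As $T\to\infty$,
\[
\sup_{\theta\in\Theta_0}\bP_\theta(\sR_T)\to0,\qquad\text{and}\qquad\bP_\theta(\sR_T)\to1\quad\text{for every }\theta\in\Theta\setminus\Theta_0.
\]
\end{theorem}

Estimation is far harder than testing in this regime. In particular, the rate of Theorem~\ref{th:main} does not come from a uniformly accurate estimator of $\theta$.

\begin{theorem}\label{th:est}
Fix $N\ge1$ and put $\bar s=\max(s,1+d/2)$. There is $c>0$, depending on $N$, such that
\[
\liminf_{T\to\infty}\ \inf_{\hat\theta}\ \sup_{\theta\in\Theta_s(0)}\bP_\theta\big(\|\hat\theta-\theta\|\ge c(\log T)^{-2\bar s/d}\big)\ge\frac12,
\]
where the infimum is over all estimators based on the path of $U^N$.
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}
We begin with an informal explanation of \eqref{eq:rate}, which is not used in the proofs. Consider a perturbation of amplitude $\epsilon=m^{-s}$ at spatial frequency $m$. If $m\le K$, it couples observed modes with each other and carries information $n\epsilon^2$. It may point in about $m^d$ directions, so detection requires $n\epsilon^2\gtrsim m^{d/2}$. This is regime I.

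If $m\gg K$, the perturbation acts only at second order. Its effect on the effective diffusivity can be compensated. What remains is a relative change of order $\epsilon^2K^2/m^2$ in the spectral density of each mode, at temporal frequencies up to $m^2$. The information is then $TNm^2(\epsilon^2K^2/m^2)^2=nK^2m^{-4s-2}$, which gives regime III. Regime II covers the values of $n$ at which the frequencies well below $K$ are detectable and those well above $K$ are not.

Throughout this section we write $A=A_\theta$.

\subsection{Upper bound: proofs}
Call $f$ \emph{admissible} if $f=g+b\theta_0$ with $b\in\bR$, $\supp g\subset\bar G_0$ and $\|g\|_{H^s}\le r_0$. Truncating the Fourier series of $g$ on the cube and using \eqref{eq:equiv}, we obtain $f_\mu\in\mathcal S_\mu$ with
\begin{equation}\label{eq:approx}
\|f-f_\mu\|\le C\mu^{-s},\qquad\|f_\mu\|+\mu^{-1}\|\nabla f_\mu\|\le C\|f\|.
\end{equation}
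For $z\ge0$, define
\[
\Psi_z(f)=\sum_{k\le N}\|(z+\Lambda^2)^{-1/2}A_fh_k\|^2.
\]
The following lemma is proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:trace}
\begin{enumerate}[(a)]
\item For $f\in L^2(G)$, we have $\Psi_0(f)\le CK^{d+2}\|f\|^2$ and $\|PA_fP\|_\HS\le CK^{2+d/2}\|f\|$.
\item For admissible $f$, $\mu\ge K$ and $z>0$, we have $\Psi_z(f)\le CK^{d+2}(\mu^{-2s}+\mu^2z^{-1}\|f\|^2)$.
\item There is $N_0$ such that, for $N\ge N_0$ and admissible $f$,
\[
\Psi_0(f)\ge cK^{d+2}\|f\|^2,\qquad\|PA_fP\|_\HS\ge K^{2+d/2}(c\|f\|-CK^{-s}).
\]
\end{enumerate}
\end{lemma}

\subsubsection{Reduction to independent stationary blocks}
Let $\bQ_\theta$ be the law under which the three blocks are independent, and each is sampled from the stationary solution of the equation. A block is then centered Gaussian with
\begin{equation}\label{eq:cov}
\bE[X_i\otimes X_{i'}]=\tfrac12PA^{-1}e^{-|i-i'|\tau A}P.
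\end{equation}

\begin{lemma}\label{lem:dec}
For $\theta\in\Theta$ and any event $\mathcal E$ determined by the three blocks, $\bP_\theta(\mathcal E)\le C\,\bQ_\theta(\mathcal E)^{1/4}$.
\end{lemma}
\begin{proof}
In an eigenbasis of $A$, the coordinates of $U$ are independent Ornstein--Uhlenbeck processes. By the min-max principle, the rate of the $j$th one is at least $\lambda_j^2/\kappa$. Let $r_j$ be its stationary correlation at the lag $t=\ell\tau\ge1/8$. Then $\Omega=\prod_j(1-r_j^2)^{-1}\le C$.

The law of $U(t)$ has a density with respect to the invariant law that is bounded by $\Omega^{1/2}$. By the Markov property, we may therefore pass to the stationary solution at the cost of this factor.

For the stationary solution, Mehler's formula shows that the law of $(U(t'),U(t'+t))$ has a density with respect to the product of its marginals, and that the second moment of this density is $\Omega$. By the Markov property, the same density relates the law of the path on the two sides of the gap $(t',t'+t)$ to the product of the laws of the two sides. We apply the Cauchy--Schwarz inequality once for each of the two gaps between the blocks.
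\end{proof}

Until the end of Section~\ref{ssec:mem}, expectations are taken under $\bQ_\theta$. The symbols $\bE_1$ and $\Var_1$ denote conditioning on the first block. For $\theta=a\theta_0+g$, put
\[
b=a-\hat a,\qquad f=\theta-\hat a\theta_0=g+b\theta_0,\qquad\nu_k=\hat a\lambda_k^2.
\]
Then
\begin{equation}\label{eq:resid}
(A-\nu_k)h_k=A_fh_k\quad\text{in }H^{-1}.
\end{equation}
We will repeatedly use the fact that a centered Gaussian vector $\xi$ with covariance at most $\varsigma I$ satisfies $\Var(B\xi,\xi)\le2\varsigma^2\|B\|_\HS^2$.

\begin{lemma}\label{lem:basic}
For every $\theta\in\Theta$, the vector of increments $(X_i-X_{i-1})_{i\le\ell}$ of a block has covariance at most $\tau I$. If $\theta\in\Theta_0$, then the modes are independent, the $k$th mode of a block has covariance at most $C\tau^{-1}\lambda_k^{-4}I$, and $\bE b^2\le C/n$.
\end{lemma}
\begin{proof}
Let $y$ be a stationary Ornstein--Uhlenbeck process with rate $\nu$, and let $\psi$ be a step function. Then
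\[
\Var\int\psi\,dy=\frac1{2\pi}\int|\widehat\psi(\omega)|^2\frac{\omega^2}{\omega^2+\nu^2}\,d\omega\le\int\psi^2.
\]
Applying this to each coordinate in an eigenbasis of $A$ proves the first claim.

If $\theta=a\theta_0$, the $k$th mode has rate $\nu=a\lambda_k^2\le1/\tau$. Its covariance matrix $\Sigma_k$ has norm at most $(2\nu)^{-1}\sum_{j\in\mathbb Z}e^{-|j|\tau\nu}\le C/(\tau\nu^2)$. Furthermore, $\bE Y=1/a$ and
\[
\Var Y\le\frac8{\ell^2M^2}\sum_{k\le N}\lambda_k^8\|\Sigma_k\|\tr\Sigma_k\le\frac C{\ell\tau M}\le\frac Cn.
\]
Finally, $|b|\le\kappa^2|Y-1/a|$.
\end{proof}

\subsubsection{The covariation statistic}
\begin{proposition}\label{prop:cov}
In regimes I and II, for $N\ge N_0$ and a sufficiently small fixed $\delta$, the statistic $Z=Z_{\rm cov}$ satisfies
\begin{equation}\label{eq:goal}
\bE|Z|\le C\rho_*^2\quad\text{if }\theta\in\Theta_0,\qquad\quad
\bE_1Z\ge c\|g\|^2-C\rho_*^2\quad\text{if }\theta\in\Theta_s(0).
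\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:cov}, the matrix $\bar V=\bE_1V^{(j)}$ equals $2\tau^{-1}P\big(\varphi(\tau\hat a\Lambda^2)-\varphi(\tau A)\big)P$. By \eqref{eq:resid},
\[
\bar Vh_k=P\psi_k(A)A_fh_k,\qquad\psi_k(\lambda)=-2\int_0^1\varphi'\big(\tau(\nu_k+t(\lambda-\nu_k))\big)\,dt.
\]
For $x\ge0$ we have $1+2\varphi'(x)=2\int_0^1u(1-e^{-xu})\,du\in[0,\min(1,x)]$. Hence $0\le\psi_k\le1$, and
\[
(1-\psi_k(\lambda))^2\le\min\big(1,\tau(\lambda+\nu_k)\big)\le\frac{2(\lambda+\nu_k)}{\tau^{-1}+\lambda}.
\]
Since $\|(A+\nu_k)^{1/2}P\|\le CK$, it follows that
\[
\|P(1-\psi_k(A))A_fh_k\|\le CK\|(\tau^{-1}+A)^{-1/2}A_fh_k\|.
\]
We square and sum over $k$, and then use \eqref{eq:forms} and Lemma~\ref{lem:trace}(b) with $\mu=K$. This gives
\[
\|\bar V-PA_fP\|_\HS^2\le CK^2\Psi_{1/\tau}(f)\le CK^{d+4}(K^{-2s}+\delta\|f\|^2),
\]
where $C$ does not depend on $\delta$.

By \eqref{eq:approx} and Lemma~\ref{lem:trace}(a), the distance from $PA_fP$ to the range of $\Pi$ is at most $CK^{2+d/2}\rho_*$. Also $K^{-s}\le\rho_*$. For small $\delta$, Lemma~\ref{lem:trace}(c) therefore gives
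\[
\|\Pi\bar V\|_\HS\ge K^{2+d/2}(c\|f\|-C\rho_*).
\]
The blocks are independent, so $\bE_1Z=K^{-d-4}\|\Pi\bar V\|_\HS^2$. Together with \eqref{eq:equiv}, this proves the second bound in \eqref{eq:goal}.

Now let $\theta\in\Theta_0$. Then $\bar V$ is diagonal, with entries bounded by $|b|\lambda_k^2$, so $\|\bar V\|_\HS^2\le CK^{d+4}b^2$. By Lemma~\ref{lem:basic}, for any matrix $B$,
\[
\Var_1(V^{(j)},B)_\HS\le\varsigma\|B\|_\HS^2,\qquad\varsigma=\frac8{\ell\tau^2}\le\frac{CK^{d+4}}n.
\]
The rank $J$ of $\Pi$ is at most $Cm_*^d$. By independence,
\[
K^{d+4}\bE_1|Z|\le\|\bar V\|_\HS^2+\big(2\varsigma\|\bar V\|_\HS^2+J\varsigma^2\big)^{1/2}\le2\|\bar V\|_\HS^2+C\sqrt J\,\varsigma.
\]
Thus $\bE|Z|\le Cm_*^{d/2}/n$. In both regimes $n\ge m_*^{2s+d/2}$, which proves the first bound.
\end{proof}

\subsubsection{The memory statistic}\label{ssec:mem}
Expanding the inner product in $Z_{\rm mem}$ and using \eqref{eq:cov}, we find that, for every $\theta\in\Theta$,
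\begin{equation}\label{eq:squares}
\bE_1Z_{\rm mem}=K^{-d-2}\tau^{-2}\sum_{k\le N}\big\|A^{-1/2}(e^{-\tau A}-e^{-\tau\nu_k})h_k\big\|^2.
\end{equation}

\begin{proposition}\label{prop:mem}
For every $N\ge1$, every $\tau$ satisfying \eqref{eq:tau}, and every $\theta\in\Theta_0$,
\begin{equation}\label{eq:memnull}
\bE|Z_{\rm mem}|\le Cn^{-1}+C(nK^2\tau)^{-1/2}.
\end{equation}
In regime III, for $N\ge N_0$ and a sufficiently small fixed $\delta$, the statistic $Z=Z_{\rm mem}$ satisfies \eqref{eq:goal}.
\end{proposition}
\begin{proof}
Let $\theta\in\Theta_0$. By \eqref{eq:squares}, $0\le\bE_1Z_{\rm mem}\le Cb^2$. The prediction errors can be written as
\[
(X_{i\pm1}-X_i)+(1-e^{-\tau\hat a\Lambda^2})X_i.
\]
By Lemma~\ref{lem:basic}, together they form a Gaussian vector of dimension $2N(\ell-1)$ with conditional covariance at most $C\tau I$. Therefore
\[
\Var_1Z_{\rm mem}\le CK^{-2d-4}\ell^{-2}\tau^{-4}\cdot N\ell\tau^2\le C(nK^2\tau)^{-1},
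\]
and \eqref{eq:memnull} follows. In regime III we have $nK^2=m_*^{4s+2}$, $\tau=\delta m_*^{-2}$ and $K\le m_*$. The right side of \eqref{eq:memnull} is then at most $C\rho_*^2$.

For the second bound in \eqref{eq:goal}, we use two elementary inequalities, valid for $x>0$ and $0\le y\le1$:
\[
|e^{-x}-e^{-y}|\ge\frac{|x-y|}{2e(1+x)},\qquad\frac1{x(1+x)^2}\ge\frac1x-\frac2{1+x}.
\]
We apply them through the spectral theorem, with $x=\tau A$ and $y=\tau\nu_k$. By \eqref{eq:squares}, \eqref{eq:resid} and \eqref{eq:forms},
\begin{align*}
K^{d+2}\,\bE_1Z_{\rm mem}&\ge c\sum_{k\le N}\|A^{-1/2}(1+\tau A)^{-1}A_fh_k\|^2\\
&\ge c\big(\kappa^{-1}\Psi_0(f)-2\kappa\Psi_{1/\tau}(f)\big).
\end{align*}
Parts (b) and (c) of Lemma~\ref{lem:trace}, with $\mu=m_*$, now give
\[
\bE_1Z_{\rm mem}\ge(c-C\delta)\|f\|^2-C\rho_*^2,
\]
with constants independent of $\delta$. Choose $\delta$ small and use \eqref{eq:equiv}.
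\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Fix $\delta$ so small that \eqref{eq:tau} and both propositions hold. For $\theta\in\Theta_0$, Markov's inequality and Lemma~\ref{lem:dec} give $\bP_\theta(\sR^*)\le Cc_\alpha^{-1/4}$. This is at most $\alpha$ when $c_\alpha$ is large.

Let $\theta\in\Theta_s(\overline c\rho_*)$. Given the first block, $Z$ is a polynomial of degree at most four in a Gaussian vector, and $\bE_1|Z|\ge(c\overline c^{\,2}-C)\rho_*^2$. By Theorem~\ref{th:CW} and Lemma~\ref{lem:dec}, for large $\overline c$,
\[
1-\bP_\theta(\sR^*)\le C\Big(\frac{c_\alpha}{c\overline c^{\,2}-C}\Big)^{1/16}\le\alpha.\qedhere
\]
\end{proof}

\subsection{Lower bound: proofs}
Here $\theta=\theta_0+g$ with $g\in C_c^\infty(G_0)$. Let $B^*=A_gP:H_N\to L^2(G)$, with adjoint $B$, so that $AP=\Lambda^2P+B^*$. On $L^2([0,T];L^2(G))$, define
\[
Su(t)=\int_0^te^{-(t-r)A}u(r)\,dr,
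\]
and let $S_0$ be the same operator with $\Lambda^2$ in place of $A$.

Observing $U^N$ is equivalent to observing $dU^N+\Lambda^2U^Ndt=P\,dW-BU\,dt$. This is a centered Gaussian process indexed by $L^2([0,T];H_N)$, with covariance operator
\begin{equation}\label{eq:D}
I+D=(P-BS)(P-BS)^*.
\end{equation}
Under $\theta_0$ we have $D=0$. For any probability measure $\bar\bP$ with density $L$ relative to $\bP_{\theta_0}$,
\begin{equation}\label{eq:TV}
\bP_{\theta_0}(\sR)+1-\bar\bP(\sR)\ge1-\tfrac12(\bE_{\theta_0}L^2-1)^{1/2}.
\end{equation}
It is therefore enough to find a mixture of alternatives for which $\bE_{\theta_0}L^2$ is close to one. Below, $\eta\in(0,1)$ is a small constant, and the other constants do not depend on it.

\subsubsection{Regime I}\label{ssec:I}
Fix a nonzero smooth function $\zeta$ supported in the open unit ball. There is $\mu_0\ge1$ such that, for $\mu\ge\mu_0$, the set $G_0$ contains $J\asymp\mu^d$ disjoint balls with radius $1/\mu$ and centers $x_j$. For $w\in\bR^J$, put
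\[
g_w=\epsilon\sum_{j\le J}w_j\zeta(\mu(\cdot-x_j)).
\]
For every $r\ge0$,
\begin{equation}\label{eq:bumps}
\|g_w\|=\|\zeta\|\epsilon\mu^{-d/2}|w|,\qquad\|g_w\|_{H^r}\le C_r\mu^r\|g_w\|,\qquad\|g_w\|_{W^{1,\infty}}\le C\epsilon\mu\max_j|w_j|.
\end{equation}

Let $E=A_{g_w}S_0$. Since $\|\Lambda^2S_0\|\le1$, elliptic regularity gives $\|E\|\le C\|g_w\|_{W^{1,\infty}}$. Suppose that this norm is small. Duhamel's formula gives $S=S_0(I+E)^{-1}$, and hence
\begin{equation}\label{eq:IplusD}
I+D_w=P(I+\mathcal T)^{-1}P,\qquad\mathcal T=E+E^*+E^*E,\qquad\|D_w\|\le C\|E\|.
\end{equation}
Thus $D_w=\mathcal Lw+D'_w$, where
\[
\mathcal Lw=-P(E+E^*)P,\qquad D_w'=-PE^*EP+P\mathcal T(I+\mathcal T)^{-1}\mathcal TP.
\]
The map $\mathcal L$ is linear, and $\|D_w'\|_\HS\le C\|E\|(\|PE\|_\HS+\|EP\|_\HS)$.

Take $\mu=\mu_0m_*\le\mu_0K$ and $\epsilon=\eta\mu^{-s}$. Integrating the squared kernel of $E$, and using Lemma~\ref{lem:trace}(a) and \eqref{eq:Afh}, we get for all $w\in\bR^J$
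\[
\|PE\|_\HS^2+\|EP\|_\HS^2\le\frac T2\Psi_0(g_w)+\frac T2\sum_{k\le N}\lambda_k^{-2}\|A_{g_w}h_k\|^2\le Cn\|g_w\|^2.
\]
Hence $\|\mathcal L\|^2\le Cn\epsilon^2\mu^{-d}$, where $\mathcal L$ maps $\bR^J$ to the Hilbert--Schmidt operators.

In regime I, $n=m_*^{2s+d/2}$ and $s>1+d/4$. Therefore
\[
\epsilon\mu\le\eta,\qquad n\epsilon^4\mu^2\le C\eta^4,\qquad n^2\epsilon^4\mu^{-d}\le C\eta^4.
\]
For small $\eta$ and sign vectors $w,w'\in\{-1,1\}^J$, it follows that $\theta_0+g_w\in\Theta_s(c\eta\rho_*)$ and $\|D_w\|\le1/2$. Moreover,
\[
\|\mathcal Lw\|_\HS^2+\|D_w'\|_\HS^2\le Cn\epsilon^2,\qquad\|D_w'\|_\HS^2+\|D_w\|^2\|D_{w'}\|_\HS^2\le C\eta^4.
\]
With $Y_w=\frac12\mathcal Lw+D_w'$, we have
\[
\tr D_wD_{w'}=(\mathcal Lw,Y_{w'})_\HS+(Y_w,\mathcal Lw')_\HS+(D_w',D_{w'}')_\HS.
\]
Let $L$ be the density of the uniform mixture over sign vectors, and let $w,w'$ be independent and uniform. We apply \eqref{eq:det}, the Cauchy--Schwarz inequality, and the bound $\cosh x\le e^{x^2/2}$:
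\[
\bE_{\theta_0}L^2\le e^{C\eta^4}\,\bE\,e^{(\mathcal Lw,Y_{w'})_\HS}\le e^{C\eta^4}\,\bE\,e^{\|\mathcal L\|^2\|Y_{w'}\|_\HS^2/2}\le e^{C\eta^4}.
\]
By \eqref{eq:TV}, this proves Theorem~\ref{th:main}(ii) in regime I.

\subsubsection{Regimes II and III}
One alternative will suffice. We first bound $D$ by quantities that involve only the elliptic operator. Define a symmetric matrix on $H_N$ by
\begin{equation}\label{eq:Gamma}
\Gamma=BP-BA^{-1}B^*=\Lambda^2PA^{-1}B^*.
\end{equation}
The second equality follows from $\Lambda^2P=PA-B$.

\begin{lemma}\label{lem:HS}
We have $\|D\|_\HS^2\le CTN\big(\|\Gamma\Lambda^{-1}\|^2+\|A^{-1}B^*\|^2\|A^{-1/2}B^*\|^2\big)$.
\end{lemma}
\begin{proof}
Put $\mathcal G=(i\omega+A)^{-1}$ and $\mathcal G_0=(i\omega+\Lambda^2)^{-1}P$. By \eqref{eq:D},
\[
D=-BSP-(BSP)^*+BSS^*B^*.
\]
The operator $BSP$ is the compression to $[0,T]$ of the convolution with symbol $B\mathcal GP$. The positive operator $BSS^*B^*$ is dominated by the compression of the convolution with symbol $B\mathcal G\mathcal G^*B^*$. The Hilbert--Schmidt norm is monotone on positive operators, so Plancherel's theorem gives
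\[
\|D\|_\HS^2\le CT\int_\bR\big(\|B\mathcal GP\|_\HS^2+\|B\mathcal G\mathcal G^*B^*\|_\HS^2\big)\,d\omega.
\]
From $\mathcal GP=(P-\mathcal GB^*)\mathcal G_0$ and $A^{-1}-\mathcal G=i\omega A^{-1}\mathcal G$, we obtain
\[
B\mathcal GP=\Gamma\mathcal G_0+(BA^{-1}\mathcal GB^*)(i\omega\mathcal G_0).
\]
Here $\|\omega\mathcal G_0\|\le1$ and $\int\|\Gamma\mathcal G_0\|_\HS^2\,d\omega=\pi\|\Gamma\Lambda^{-1}\|_\HS^2$.

Both $BA^{-1}\mathcal GB^*$ and $B\mathcal G\mathcal G^*B^*$ have the form $B\psi(A)B^*$ with $|\psi(\lambda)|\le\min(\lambda^{-2},|\lambda\omega|^{-1})$. Their operator norms are thus at most
\[
\min\big(\|A^{-1}B^*\|^2,\ |\omega|^{-1}\|A^{-1/2}B^*\|^2\big).
\]
The square of this bound has integral $4\|A^{-1}B^*\|^2\|A^{-1/2}B^*\|^2$. It remains to use $\|\cdot\|_\HS^2\le N\|\cdot\|^2$ for matrices on $H_N$.
\end{proof}

The next lemma controls oscillating coefficients. It is proved in Appendix~\ref{app:aux}.

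\begin{lemma}\label{lem:avg}
Let $\beta(x,y)$ be smooth, vanish for $x\notin\bar G_0$, and be $2\pi$-periodic with mean zero in $y\in\bR^d$. Let $m\ge\max(1,2L_0\lambda_N)$, $e,e'\in H_N$ and $|\gamma|,|\gamma'|\le2$. For every $j$ there is $r$, depending only on $j$ and $d$, such that
\begin{align}
|(\beta(x,mx)\partial^\gamma e,\partial^{\gamma'}e')|&\le C_j\|\beta\|_{C^r}m^{-j}\|e\|\|e'\|,\label{eq:avg1}\\
\|\beta(x,mx)\partial^\gamma e\|_{-1}&\le C\|\beta\|_{C^r}m^{-1}\|e\|_2.\label{eq:avg2}
\end{align}
\end{lemma}

We now construct the alternative. Fix a nonzero $\zeta_0\in C_c^\infty(G_0)$. Put $m=m_0m_*$ with a large constant $m_0$. Since $m_*\ge K$, we may assume that $m$ satisfies the hypothesis of Lemma~\ref{lem:avg}. Let $\epsilon=\eta m^{-s}$ and $t=t(x)=\epsilon\zeta_0(x)$, and define
\begin{equation}\label{eq:osc}
\theta(x)=\theta_0(x)\,(1-t^2)^{(d-1)/2}\prod_{i=1}^d\frac1{1+t\cos mx_i}.
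\end{equation}
Then $g=\theta-\theta_0$ is supported in $G_0$, and $\|g\|_{C^r}\le C_r\epsilon m^r$ for every integer $r\ge0$. By interpolation, $\|g\|_{H^s}\le C\eta$. Also,
\[
g=-\epsilon\theta_0\zeta_0\sum_i\cos mx_i+O(\epsilon^2).
\]
By the Riemann--Lebesgue lemma, $\|g\|\ge c\epsilon$ for large $m_0$ and small $\eta$. Thus $\theta\in\Theta_s(c\eta\rho_*)$. The factor $(1-t^2)^{(d-1)/2}$ makes the homogenized coefficient equal to $\theta_0$, and the following lemma quantifies this.

\begin{lemma}\label{lem:hom}
For the diffusivity \eqref{eq:osc},
\[
\|A^{-1/2}B^*\|\le C\epsilon K,\qquad\|A^{-1}B^*\|\le C\epsilon K/m,\qquad\|\Gamma\Lambda^{-1}\|\le C\epsilon K^2m^{-s-1}.
\]
\end{lemma}
\begin{proof}
Let $e,e'\in H_N$. Since $\|g\|_\infty\le C\epsilon$, we have
\begin{equation}\label{eq:energy}
\|B^*e\|_{-1}\le C\epsilon\|e\|_1.
\end{equation}
This gives the first bound.

Introduce the corrector $v$, the residual $q$, and a vector field $\mathbf r$ by
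\[
v=\frac tm\sum_i\sin(mx_i)\,\partial_ie,\qquad q=A(e+v)-\Lambda^2e,\qquad\mathbf r=\frac1m\sum_i\sin(mx_i)\nabla(t\,\partial_ie).
\]
Then $\partial_j(e+v)=(1+t\cos mx_j)\partial_je+\mathbf r_j$. Consequently,
\begin{equation}\label{eq:q}
q=-\sum_j\partial_j\big(\beta_j(x,mx)\partial_je\big)-\nabla\cdot(\theta\mathbf r),\qquad
\beta_j(x,y)=\theta_0(x)\Big(\prod_{i\ne j}\frac{\sqrt{1-t^2}}{1+t\cos y_i}-1\Big).
\end{equation}
The mean of $(1+t\cos y)^{-1}$ over a period is $(1-t^2)^{-1/2}$, so $\beta_j$ has mean zero in $y$. Also $\|\beta_j\|_{C^r}\le C_r\epsilon$. Since $\beta_j$ does not depend on $y_j$, the derivative in \eqref{eq:q} produces no factor $m$:
\[
\partial_j\big(\beta_j(x,mx)\partial_je\big)=\beta_j(x,mx)\partial_j^2e+(\partial_{x_j}\beta_j)(x,mx)\partial_je.
\]
By \eqref{eq:avg2} and the bound $\|\mathbf r\|\le C\epsilon m^{-1}\|e\|_2$,
\begin{equation}\label{eq:qbound}
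\|q\|_{-1}\le C\epsilon m^{-1}\|e\|_2.
\end{equation}

We have $A^{-1}B^*e=A^{-1}q-v$ and $A^{-1}\Lambda^2e'=e'-A^{-1}B^*e'$. By \eqref{eq:Gamma} and \eqref{eq:q},
\begin{align*}
(\Gamma e,e')&=(q,e')-(q,A^{-1}B^*e')-(v,\Lambda^2e')\\
&=\Big[\sum_j(\beta_j(x,mx)\partial_je,\partial_je')+(\theta_0\mathbf r,\nabla e')-(v,\Lambda^2e')\Big]+(g\mathbf r,\nabla e')-(q,A^{-1}B^*e').
\end{align*}
Every term in the bracket has a mean-zero oscillating coefficient of size $O(\epsilon)$. Moreover, $\Lambda^2e'\in H_N$ and $\|\Lambda^2e'\|\le Cm^2\|e'\|$. By \eqref{eq:avg1}, the bracket is at most $C\epsilon m^{-s-1}\|e\|\|e'\|$ in absolute value. By \eqref{eq:energy} and \eqref{eq:qbound}, the other two terms are at most $C\epsilon^2m^{-1}\|e\|_2\|e'\|_1$. As $\epsilon\le m^{-s}$, we conclude that
\[
\|\Lambda^{-1}\Gamma\Lambda^{-2}\|\le C\epsilon m^{-s-1}.
\]
Since $\Gamma$ is symmetric and $\lambda_N\le CK$, this gives the third bound. It also gives
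\[
\|PA^{-1}B^*\|=\|\Lambda^{-2}\Gamma\|\le C\epsilon K/m.
\]
Finally, by \eqref{eq:qbound},
\[
\|(I-P)A^{-1}B^*e\|\le\lambda_{N+1}^{-1}\|A^{-1}q\|_1+\|v\|\le C\epsilon Km^{-1}\|e\|.
\]
The last two displays prove the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Regime I was treated in Section~\ref{ssec:I}. In regimes II and III we have $nK^2\le m_*^{4s+2}$. By Lemmas~\ref{lem:HS} and~\ref{lem:hom},
\[
\|D\|_\HS^2\le CTK^{d+4}\big(\epsilon^2m^{-2s-2}+\epsilon^4m^{-2}\big)\le C\eta^2nK^2m^{-4s-2}\le C\eta^2.
\]
For small $\eta$, \eqref{eq:det} gives $\bE_{\theta_0}L^2\le e^{C\eta^2}$. Now apply \eqref{eq:TV}.
\end{proof}

\subsection{Large times: proofs}
\begin{proof}[Proof of Theorem~\ref{th:one}]
The statement about $\Theta_0$ follows from \eqref{eq:memnull} with $K=1$ and $n=T$, Markov's inequality and Lemma~\ref{lem:dec}.

Fix $\theta\in\Theta\setminus\Theta_0$. The right side of \eqref{eq:squares} is a continuous function of $\hat a\in[\kappa^{-1},\kappa]$ that does not depend on $T$. We claim that it has no zero. It is then bounded away from zero, and Theorem~\ref{th:CW} and Lemma~\ref{lem:dec} finish the proof.

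Suppose that it vanishes at $\hat a$. Then $h_1$ is an eigenfunction of $A$ with eigenvalue $\hat a\lambda_1^2$. The bounded function $f=\theta-\hat a\theta_0$ therefore satisfies $\nabla\cdot(f\nabla h_1)=0$. We show that $f=0$ by the method of characteristics, in the spirit of Richter \cite{Ri}.

Choose the sign of $h_1$ so that $h_1>0$ in $G$, and let $\Phi_t$ be the forward flow of $\theta_0\nabla h_1$. The function $h_1$ does not decrease along this flow, so the flow stays in $G$. Let $\phi\in C_c^\infty(G)$, and let $\varepsilon>0$ be the minimum of $h_1$ on $\supp\phi$. The functions $\phi_t=\phi\circ\Phi_t^{-1}$, extended by zero, belong to $C_c^\infty(G)$ and satisfy
\[
\frac d{dt}\int\frac f{\theta_0}\phi_t=-\int f\nabla h_1\cdot\nabla\phi_t=0.
\]
The vector field has divergence $-\lambda_1^2h_1$, so $\supp\phi_t$ has volume at most $|G|e^{-\lambda_1^2\varepsilon t}$. Letting $t\to\infty$ gives $\int f\phi/\theta_0=0$. Hence $f=0$, which contradicts $\theta\notin\Theta_0$.
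\end{proof}

The last proof uses analyticity to show that the data depend on few effective parameters. This is the mechanism behind Mandache's instability theorem for the inverse conductivity problem \cite{Ma}.

\begin{proof}[Proof of Theorem~\ref{th:est}]
In this proof, constants may depend on $N$. Take the functions $g_w$ of Section~\ref{ssec:I}, now with $|w|=1$ and $\epsilon=\eta\mu^{-\max(1,s-d/2)}$. The value of $\mu$ is chosen below. For small $\eta$, \eqref{eq:bumps} and \eqref{eq:IplusD} show that
\[
\theta_0+g_w\in\Theta_s(0),\qquad\|g_w\|=\|\zeta\|\eta\mu^{-\bar s},\qquad\|D_w\|\le1/2.
\]

Let $(\sigma_j,\psi_j)$ be the eigenpairs of $A_{\theta_0+g_w}$, so that $\sigma_j\ge\sigma_0:=\lambda_1^2/\kappa$. Let $s_\sigma$ be the operator on $L^2[0,T]$ with kernel $e^{-\sigma(t-r)}1_{r<t}$, and let $s_\sigma^\top$ be its transpose. By \eqref{eq:D}, the $(k,l)$ block of $D_w$ is
\begin{equation}\label{eq:blocks}
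\sum_j(h_k,\psi_j)(h_l,\psi_j)\mathcal K_{kl}(\sigma_j),\qquad
\mathcal K_{kl}(\sigma)=\big(I+(\lambda_k^2-\sigma)s_\sigma\big)\big(I+(\lambda_l^2-\sigma)s_\sigma^\top\big)-I.
\end{equation}
The function $\mathcal K_{kl}$ does not depend on $w$, and it is holomorphic for $\operatorname{Re}\sigma>0$. Since $\|s_\sigma\|\le1/\operatorname{Re}\sigma$ and $\|s_\sigma\|_\HS^2\le T/(2\operatorname{Re}\sigma)$, we have
\[
\|\mathcal K_{kl}(\sigma)\|_\HS\le C\sqrt{T|\sigma|}\qquad\text{for }|\arg\sigma|\le1,\ |\sigma|\ge\sigma_0/e.
\]

Put $z=\log\sigma$, and cover $[\log\sigma_0,3\log T]$ by $O(\log T)$ intervals of radius $1/2$ centered in this range. On each interval, replace $\mathcal K_{kl}(e^z)$ by its Taylor polynomial of degree $\lceil3\log T\rceil$. By Cauchy's estimate on a disc of radius one, the error is at most $C\sigma/T$. For $\sigma\ge T^3$, the norm of $\mathcal K_{kl}(\sigma)$ is itself at most $C\sigma/T$. A continuous partition of unity therefore yields real functions $\phi_i\in C_c(0,\infty)$ and operators $C_{kl,i}$, for $i\le J_0\le C\log^2T$, such that
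\[
\Big\|\mathcal K_{kl}(\sigma)-\sum_{i\le J_0}\phi_i(\sigma)C_{kl,i}\Big\|_\HS\le C\sigma/T,\qquad\sigma\ge\sigma_0.
\]
By the Cauchy--Schwarz inequality, $\sum_j\sigma_j|(h_k,\psi_j)(h_l,\psi_j)|\le\kappa\lambda_N^2$. So, up to an error $C/T$ in Hilbert--Schmidt norm, \eqref{eq:blocks} shows that $D_w$ is determined by the $N^2J_0$ numbers
\[
\big(\phi_i(A_{\theta_0+g_w})h_k,h_l\big).
\]
These numbers are continuous in $w$, because $A_{\theta_0+g_w}^{-1}$ is continuous in norm.

Choose $\mu\asymp(\log T)^{2/d}$ so that $J>N^2J_0$. By the Borsuk--Ulam theorem, there is a unit vector $w$ for which these numbers agree at $w$ and $-w$. Then $\|D_w-D_{-w}\|_\HS\le C/T$. Conjugating by $(I+D_{-w})^{-1/2}$ and using \eqref{eq:det} and \eqref{eq:TV}, we see that the laws under $\theta_0\pm g_w$ are within $C/T$ in total variation. The two diffusivities are at distance $2\|g_w\|\asymp(\log T)^{-2\bar s/d}$. Hence, under one of them, any estimator has error at least $\|g_w\|$ with probability at least $(1-C/T)/2$.
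\end{proof}

\appendix
\section{Appendix}
\subsection{Known results on Gaussian measures}
\begin{theorem}[Carbery and Wright {\cite[Theorem~8]{CW}}]\label{th:CW}
There is an absolute constant $C$ with the following property. If $Z$ is a polynomial of degree at most four in a Gaussian vector of any finite dimension, and $\bE|Z|>0$, then
\[
\bP(|Z|\le t)\le C\,(t/\bE|Z|)^{1/4},\qquad t>0.
\]
\end{theorem}

Next, let $D$ and $D'$ be symmetric Hilbert--Schmidt operators of norm at most $1/2$. By the Feldman--H\'ajek theorem \cite{Bo}, the centered Gaussian laws with covariances $I+D$ and $I+D'$ have densities $L_D$ and $L_{D'}$ with respect to the law with covariance $I$. Under the latter law,
\begin{equation}\label{eq:det}
\bE[L_DL_{D'}]=\det(I-DD')^{-1/2}\le\exp\Big(\tfrac12\tr DD'+\|D\|^2\|D'\|_\HS^2\Big).
\end{equation}
In finite dimensions the equality is a Gaussian integral. It passes to the limit because the finite-dimensional densities form martingales that are bounded in $L^2$. The inequality follows by expanding the logarithm and using $|\tr(DD')^j|\le4^{2-j}\|DD'\|_\HS^2$ for $j\ge2$.

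\subsection{Proofs of some auxiliary results}\label{app:aux}
\begin{proof}[Proof of Lemma~\ref{lem:trace}]
(a) We have $\|A_fh_k\|_{-1}\le C\|f\nabla h_k\|$ and $\|PA_fh_k\|\le\lambda_N\|A_fh_k\|_{-1}$. Square, sum over $k$, and use Lemma~\ref{lem:bern}.

(b) We have
\[
\Psi_z(f)\le2\Psi_0(f-f_\mu)+2z^{-1}\sum_{k\le N}\|A_{f_\mu}h_k\|^2.
\]
Apply part (a), \eqref{eq:Afh} and \eqref{eq:approx}.

(c) We test the operators against localized plane waves, using complex scalars. Fix $\chi\in C_c^\infty(G)$ with $0\le\chi\le1$ and $\chi=1$ near $\bar G_0$. Put
\[
\phi_\xi=\chi e^{i\xi\cdot x},\qquad F=\chi^2f,\qquad K'=\lambda_N/L_0\asymp K.
\]
As in \eqref{eq:equiv}, $\|F\|\asymp\|f\|$. Since $f=b\theta_0$ on the support of $\nabla\chi$,
\begin{equation}\label{eq:waves}
(A_f\phi_\xi,\phi_{\xi+p})=\xi\cdot(\xi+p)\,\widehat F(p)+b\,\Xi(p).
\end{equation}
Here $\Xi(p)=\int\theta_0(|\nabla\chi|^2-ip\cdot\chi\nabla\chi)e^{-ip\cdot x}dx$ is a fixed Schwartz function.

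For $|\xi|\le K'$, Lemma~\ref{lem:loc} gives $|(\phi_\xi,h_k)|\le C_j\lambda_k^{-j}$ for all $k>N$ and all $j$. By Lemma~\ref{lem:bern}, $\|\nabla h_k\|_\infty\le C\lambda_k^{1+d/2}$. Summing over $k>N$, we obtain
\begin{equation}\label{eq:tail}
\|\nabla(I-P)\phi_\xi\|_\infty\le CK^{-d},\qquad|\xi|\le K'.
\end{equation}
Plancherel's theorem gives, for $u\in H^{-1}(G)$ and any Hilbert--Schmidt operator $\mathcal X$,
\begin{equation}\label{eq:bessel}
\int\frac{|(u,\phi_\xi)|^2}{1+|\xi|^2}\,d\xi\le C\|u\|_{-1}^2,\qquad\int\|\mathcal X\phi_\xi\|^2d\xi\le(2\pi)^d\|\mathcal X\|_\HS^2.
\end{equation}

Apply \eqref{eq:bessel} with $\mathcal X=\Lambda^{-1}A_fP$, and then use \eqref{eq:tail} and \eqref{eq:waves}. This gives
\begin{align*}
\Psi_0(f)&\ge c\int_{|\xi|\le K'}\|A_f\phi_\xi\|_{-1}^2\,d\xi-CK^d\|f\|^2\\
&\ge c\int|\widehat F(p)|^2\int_{|\xi|\le K'}\frac{(\xi\cdot(\xi+p))^2}{1+|\xi+p|^2}\,d\xi\,dp-CK^d\|f\|^2.
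\end{align*}
Restrict the inner integral to the set where $K'/2\le|\xi|\le K'$ and $\xi\cdot p\ge|\xi||p|/2$. This set has measure at least $cK^d$. If $K'\ge2$, the integrand is at least $|\xi|^2/8$ on it. Thus $\Psi_0(f)\ge(cK^{d+2}-CK^d)\|f\|^2$, which proves the first bound for large $N$.

For the second bound, \eqref{eq:bessel} and Plancherel's theorem give
\[
\|PA_fP\|_\HS^2\ge c\iint_{|\xi|,|\xi'|\le K'}|(A_fP\phi_\xi,P\phi_{\xi'})|^2\,d\xi\,d\xi'.
\]
By \eqref{eq:tail}, removing both projections changes the inner product by at most $CK^{1-d}\|f\|$. Now use \eqref{eq:waves} with $\xi'=\xi+p$, and restrict to $|p|\le K'/4$ and $K'/2\le|\xi|\le3K'/4$. On this set $\xi\cdot(\xi+p)\ge K'^2/8$. We obtain
\[
\|PA_fP\|_\HS^2\ge cK^{d+4}\int_{|p|\le K'/4}|\widehat F(p)|^2dp-C(K^2+K^d)\|f\|^2.
\]
Since $F=g+b\chi^2\theta_0$, the integral of $|\widehat F|^2$ over $|p|>K'/4$ is at most $C(K^{-2s}+K^{-2}\|f\|^2)$. The second bound follows for large $N$.
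\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
We integrate by parts, apply Lemma~\ref{lem:loc} to each $h_k$ with $k\le N$, and use $N\le Cm^d$. For $\psi\in C_c^\infty(G)$ and every $j$, this gives, with a suitable $r$,
\begin{equation}\label{eq:high}
|\widehat{\psi\,\partial^\gamma e}(\xi)|\le C_j\|\psi\|_{C^r}|\xi|^{-j}\|e\|,\qquad|\xi|\ge m/2.
\end{equation}
Write $\beta=\sum_{p\in\mathbb Z^d\setminus\{0\}}\beta_p(x)e^{ip\cdot y}$, and put $u=\beta(x,mx)\partial^\gamma e$. If $|\xi|\le m/2$, then $|\xi-mp|\ge m|p|/2$ for $p\neq0$. For $j>d$, \eqref{eq:high} therefore gives
\begin{equation}\label{eq:low}
|\widehat u(\xi)|\le\sum_{p\ne0}|\widehat{\beta_p\partial^\gamma e}(\xi-mp)|\le C_j\|\beta\|_{C^r}m^{-j}\|e\|,\qquad|\xi|\le m/2.
\end{equation}
We have $\|u\|_{-1}\le C\|u\|_{H^{-1}(\bR^d)}$ and $\|u\|\le C\|\beta\|_\infty\|e\|_2$. Splitting the frequencies at $|\xi|=m/2$ proves \eqref{eq:avg2}.

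For \eqref{eq:avg1}, apply Parseval's identity to $u$ and $u'=\chi\partial^{\gamma'}e'$, with $\chi$ as in the preceding proof. Use \eqref{eq:low} for $u$ on $|\xi|\le m/2$, and \eqref{eq:high} for $u'$ on $|\xi|\ge m/2$. In each region, bound the other factor by its $L^2$ norm. These norms are at most $Cm^2\|e'\|$ for $u'$ and $C\|\beta\|_\infty m^2\|e\|$ for $u$. Since $j$ is arbitrary, \eqref{eq:avg1} follows.
\end{proof}

\end{document}
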